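\documentclass[aps,pra,a4paper,reprint,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}

\begin{document}

\title{Bell inequality test with entanglement between a multilevel atom
and coherent states under arbitrarily strong photon loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider Bell tests in which an atom is entangled with coherent states of a
single field mode, and the field is detected with overall efficiency $\eta$. With a
two-level atom and displaced on/off detection, the CHSH inequality needs $\eta>50\%$
and the best known test needs $\eta>43.7\%$. We show that a $d$-level atom entangled
with $d$ coherent states violates a Bell inequality with the same detection whenever
$\eta>1-d^{-1/(d-1)}$. Any nonzero efficiency is therefore sufficient, with two atomic
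settings and no postselection. When photons are counted after the displacement, the
threshold for $N$ field settings is exactly $1/N$, which no state or measurement can
improve. With general measurements, $d$ atomic levels suffice for every $\eta>1/d$.
We also give an implementation based on dispersively coupled two-level atoms and
discuss the effects of noise.
\end{abstract}

\maketitle

\section{Introduction}

The question raised by Einstein, Podolsky, and Rosen \cite{EPR} became an experimental
one with the inequalities of Bell \cite{Bell} and of Clauser, Horne, Shimony, and Holt
(CHSH) \cite{CHSH}. A conclusive violation has to include the runs in which nothing
is detected \cite{Pearle}. Such violations have now been observed
\cite{LoopholeFree}, but photon loss remains a main obstacle to extending them.
Atom-field entanglement is attractive here, since an atom can be read out almost
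perfectly and only one party is exposed to loss \cite{Cabello,Brunner}.

Park, Saunders, Shin, An, and Jeong \cite{Park} studied a two-level atom entangled
with the coherent states $\ket{\pm\alpha}$ of a cavity field. They found that
displaced on/off detection of the field violates the CHSH inequality only for an
efficiency $\eta>1/2$. Brask and Chaves \cite{Brask} reached $43.7\%$ with the same
kind of detection, a weakly excited atom, and three settings per party. They saw no
gain from further settings. To our knowledge, theirs is the lowest threshold
reported for an atom and a single mode when $\eta$ includes all losses and no
filtering is applied. Schemes that use homodyne detection tolerate poor photodetectors,
but they still need good transmission \cite{Araujo,Teo}. Encodings against loss do
not help in the CHSH test once $\eta\le1/2$ \cite{Scala}.

Lower thresholds are known for a system that is either detected intact or lost
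altogether, such as one photon spread over many modes. V\'ertesi, Pironio, and Brunner
\cite{VPB} reached $1/N$ with $N$ modes and $N$ settings per party, and the threshold
can even fall exponentially with the dimension \cite{Massar,Miklin}. These
constructions do not apply to a single mode, where loss changes the photon number
without leaving a record. For that case, Mehboudi, Rezaeinia, and Rahimi-Keshari
\cite{Mehboudi} showed that on/off measurements with displacements arranged on a
circle remain incompatible under arbitrary loss. Incompatibility gives steering but
need not give a Bell violation, and they left open whether their measurements can
produce one.

In this paper, we show that they can. We entangle a $d$-level atom with $d$ coherent
states and obtain three results. First, displaced on/off detection gives a violation
for $\eta>1-d^{-1/(d-1)}$. This threshold is $42.3\%$ for $d=3$ and tends to zero as
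$d$ grows. Second, displaced photon counting with $N$ settings gives a violation for
every $\eta>1/N$, which is optimal. Third, with general measurements, $d$ levels
suffice for every $\eta>1/d$. All the results are derived analytically. As in
Refs.~\cite{Park,Brask,VPB}, the thresholds refer to an ideal atomic measurement.

Section~\ref{sec:basic} introduces the states, the measurements, and the inequality.
The three results are derived in Sec.~\ref{sec:tests}, with some estimates deferred
to the Appendices. Section~\ref{sec:atoms} describes an implementation with two-level
atoms, and Sec.~\ref{sec:noise} treats decoherence and loopholes.
Section~\ref{sec:remarks} contains final remarks.

\section{Basic elements of the test}
\label{sec:basic}

The atom $A$, with levels $\ket0,\dots,\ket{d-1}$, and the field mode $C$ share the state
\begin{equation}
\ket\Psi=\frac1{\sqrt d}\sum_{k=0}^{d-1}\ket k_A\ket{\alpha_k}_C ,
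\label{eq:state}
\end{equation}
where the $\ket{\alpha_k}$ are coherent states. The state of Ref.~\cite{Park} has
$d=2$ and $\alpha_k=(-1)^k\alpha$. Loss is described by a beam splitter that couples
the field to an unobserved mode $E$,
\begin{equation}
\ket\gamma_C\ket0_E\to\ket{\sqrt\eta\,\gamma}_C\,\ket{\sqrt{1-\eta}\,\gamma}_E .
\label{eq:loss}
\end{equation}
A displacement $\hat D(\beta)$ before this loss is equivalent to
$\hat D(\sqrt\eta\beta)$ after it. Cavity damping, transmission loss, and detector
inefficiency can thus be combined in the single parameter $\eta$.

To measure the field, we displace it and detect photons \cite{Banaszek}. The result is
``on'' if at least $m$ photons are registered, and ``off'' otherwise. On the field
before the loss, the result ``on'' is represented by
\begin{equation}
\begin{split}
\hat{\cal O}(\beta)&=\hat D(\beta)\,r(\hat n)\,\hat D^\dagger(\beta),\\
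r(n)&=\sum_{l=m}^{n}\binom nl\eta^l(1-\eta)^{n-l},
\end{split}
\label{eq:effect}
\end{equation}
where $\hat n$ is the photon number. An ordinary on/off detector has $m=1$. Every run
has an outcome, and none is discarded.

The field has $N$ settings $y=0,\dots,N-1$, and the atom has two. The setting $X$ asks
whether the atom is in a certain state $\ket h$. The setting $Z$ returns a label
$z\in\{0,\dots,N-1\}$. We use the Bell function
\begin{equation}
{\cal B}=P(h)-\sum_{y}P(h,\off|y)-\sum_{y}P(z=y,\on|y).
\label{eq:bell}
\end{equation}
Local realism implies ${\cal B}\le0$. To see this, it is enough to consider
predetermined outcomes. If the outcome of $X$ is not $h$, no term is positive. If it
is $h$ and some field setting gives ``off'', the first sum is at least one. If all the
field settings give ``on'', the second sum equals one. Up to relabeling, this is the
facet inequality of Pironio \cite{Pironio}, written in the style of Hardy's argument
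\cite{Hardy}. For $N=2$ it is the CHSH inequality, with CHSH value $2+4{\cal B}$.

We also recall a known limit \cite{Terhal,MassarPironio,Mehboudi}. If $\eta\le1/N$, a
network of beam splitters can send a fraction $\eta$ of the field into each of $N$
outputs. Each output has the same joint state with the atom as the lossy mode has.
Suppose that setting $y$ is measured on output $y$ for every $y$. The list of results
is then a local hidden variable, since it fixes the field outcomes and leaves the atom
in a conditional state that gives the correct statistics. Hence
\begin{equation}
\eta>1/N
\label{eq:necessary}
\end{equation}
is necessary for violating any Bell inequality with $N$ field settings, whatever the
state, the measurements, and the number of atomic settings.

\section{Bell inequality tests with atom-field entanglement}
\label{sec:tests}

\subsection{On/off detection of the field}
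\label{sec:onoff}

We take $m=1$ and $N=d$, and place the amplitudes and displacements on a circle,
\begin{equation}
\alpha_k=\alpha\omega^k,\qquad\beta_y=\alpha\omega^y,\qquad\omega=e^{2\pi i/d},
\label{eq:ring}
\end{equation}
with $\alpha>0$. Such displacements are familiar from the unambiguous discrimination of
coherent states \cite{vanEnk}, and they are the ones used in Ref.~\cite{Mehboudi}.

Let $Z$ measure the level $k$. The outcome $z=y$ leaves the field in
$\ket{\alpha\omega^y}$, which setting $y$ displaces to the vacuum. The last sum in
Eq.~(\ref{eq:bell}) therefore vanishes for every $\eta$.

To choose $X$, we define
\begin{equation}
\ket{f_j}=\frac1{\sqrt d}\sum_k\omega^{jk}\ket k,\qquad
p_j(t)=e^{-t}\sum_{n\equiv j}\frac{t^n}{n!},
\end{equation}
where congruences and the index $j$ are taken modulo $d$. Let $\ket{c_j(\gamma)}$ be
the projection of $\ket\gamma$ on the photon numbers $n\equiv j$. These vectors are
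orthogonal, have squared norms $p_j(|\gamma|^2)$, and satisfy
$\ket{\gamma\omega^k}=\sum_j\omega^{jk}\ket{c_j(\gamma)}$. It follows that
$\ket\Psi=\sum_j\ket{f_j}\ket{c_j(\alpha)}$. We choose
\begin{equation}
\ket h=\ket{f_{d-1}} .
\label{eq:h}
\end{equation}
This outcome leaves at least $d-1$ photons in the field, and it has probability
$P(h)=p_{d-1}(x)$ with $x=\alpha^2$.

After the loss (\ref{eq:loss}), the total state is
\begin{equation}
\sum_{j,l}\ket{f_{j+l}}_A\,\ket{c_j(\sqrt\eta\,\alpha)}_C\,
\ket{c_l(\sqrt{1-\eta}\,\alpha)}_E .
\end{equation}
The result ``off'' for setting $y$ projects mode $C$ on
$\ket{\sqrt\eta\,\alpha\omega^y}$, whose overlap with $\ket{c_j(\sqrt\eta\,\alpha)}$
has modulus $p_j(\eta x)$. The outcome $h$ selects $l\equiv d-1-j$, so that different
values of $j$ belong to orthogonal states of $E$. Thus $P(h,\off|y)$ is independent of
$y$, and the Bell function is exactly
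\begin{equation}
{\cal B}=p_{d-1}(x)-d\sum_{j=0}^{d-1}p_j(\eta x)^2\,p_{d-1-j}\big((1-\eta)x\big).
\label{eq:exact}
\end{equation}
For $0\le j<d$ we have $p_j(t)=t^j/j!+O(t^{j+1})$. The $j$th term of the sum is
therefore $O(x^{d-1+j})$, and
\begin{equation}
{\cal B}=\frac{x^{d-1}}{(d-1)!}\Big[1-d(1-\eta)^{d-1}+O(x)\Big].
\end{equation}
We conclude that {\it the inequality is violated for all sufficiently small $\alpha>0$
whenever}
\begin{equation}
\eta>\eta_d\equiv1-d^{-1/(d-1)} .
\label{eq:threshold}
\end{equation}
Since $\eta_d\le(\ln d)/(d-1)$, {\it every nonzero efficiency allows a violation}. Some
values are listed in Table~\ref{tab}.

The mechanism is simple. The perfect correlations with $Z$ force a local model to
assign ``off'' to at least one of the $d$ settings in every run. Given the outcome $h$,
some setting must then give ``off'' with probability at least $1/d$. For small $\alpha$,
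however, this outcome prepares nearly the number state $\ket{d-1}$. A weak displacement
cannot remove these photons, and the detector misses all of them only with probability
close to $(1-\eta)^{d-1}$. This falls exponentially with $d$ for any $\eta>0$.

\begin{table}[t]
\caption{The efficiency $\eta_d$ of Eq.~(\ref{eq:threshold}), above which displaced
on/off detection gives a Bell violation with a $d$-level atom.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$d$ & 2 & 3 & 4 & 8 & 16 & 64\\
$\eta_d$ & 0.500 & 0.423 & 0.370 & 0.257 & 0.169 & 0.064
\end{tabular}
\end{ruledtabular}
\end{table}

For $d=2$, Eq.~(\ref{eq:exact}) reduces to ${\cal B}=(e^{-2x}-e^{-4\eta x})/2$ and
reproduces the 50\% threshold of Ref.~\cite{Park}. For $d=3$ and $\eta=1/2$ it becomes
\begin{equation}
{\cal B}=(p_1^2-p_0p_2)(1-3p_1),
\end{equation}
with all the $p_j$ evaluated at $x/2$. At $x=0.6$ we have $p_0\approx0.7442$,
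$p_1\approx0.2225$, and $p_2\approx0.0334$, so that ${\cal B}\approx8\times10^{-3}$.
At this efficiency no CHSH violation is possible.

Small amplitudes are not essential. In Appendix~\ref{app:size} we prove that the choice
$x=(d-1)/4$ gives
\begin{equation}
{\cal B}\ge\frac{2^{-d}}{e\sqrt d}\qquad\text{if}\qquad\eta\ge\frac{4\ln(4d)}{d-1}.
\label{eq:size}
\end{equation}

\subsection{Photon counting of the field}
\label{sec:counting}

The threshold (\ref{eq:threshold}) exceeds the limit (\ref{eq:necessary}) by a factor of
about $\ln N$ for large $N$. We now close this gap. The idea is to replace each coherent
state by a tight cluster of $m$ coherent states, and to ignore counts below $m$. The
outcome $h$ can then prepare $Nm-1$ photons while the number of settings stays at $N$.

Fix $N\ge2$ and $m\ge1$, and let $d=Nm$. We label the levels by $k=(y,j)$ with
$0\le y<N$ and $0\le j<m$, and set
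\begin{equation}
\beta_y=\alpha e^{2\pi iy/N},\quad
\alpha_{(y,j)}=\beta_y+\delta e^{2\pi ij/m},\quad\delta=\alpha^{d}.
\label{eq:clusters}
\end{equation}
These amplitudes are distinct for small $\alpha>0$. All limits below are for
$\alpha\to0$ with $N$ and $m$ fixed. The calculation holds for any response function
with $0\le r(n)\le1$ and $r(n)=0$ for $n<m$.

The setting $Z$ measures the level and reports its cluster $y$. After the matching
displacement, the field is in a coherent state of mean photon number $\delta^2$. A Poisson
variable of this mean is at least $m$ with probability at most $\delta^{2m}/m!$, so
\begin{equation}
\sum_yP(z=y,\on|y)\le\delta^{2m}.
\label{eq:penalty}
\end{equation}

For the setting $X$ we take
\begin{equation}
\bra h=\frac1{\|w\|}\sum_kw_k\bra k,\qquad
w_k=\frac{e^{|\alpha_k|^2/2}}{\prod_{l\ne k}(\alpha_k-\alpha_l)} .
\end{equation}
We use the divided-difference identity
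\begin{equation}
\sum_k\frac{\alpha_k^n}{\prod_{l\ne k}(\alpha_k-\alpha_l)}=s_{n-d+1},
\end{equation}
where $s_i$ is the sum of all monomials of degree $i$ in the $\alpha_k$, with $s_0=1$ and
$s_i=0$ for $i<0$. It follows by integrating $\zeta^n/\prod_l(\zeta-\alpha_l)$ around a
large circle. It gives $\langle h|\Psi\rangle=\ket\varphi/(\sqrt d\,\|w\|)$ with
\begin{equation}
\ket\varphi=\sum_{i\ge0}\frac{s_i\,\ket{d-1+i}}{\sqrt{(d-1+i)!}}
=\frac{\ket{d-1}}{\sqrt{(d-1)!}}+O(\alpha).
\end{equation}
The error estimate holds in norm because $|s_i|\le(2d\alpha)^i$. The conditional field
state thus tends to $\ket{d-1}$. The displacements tend to zero, and therefore
\begin{equation}
P(h,\off|y)/P(h)\to1-r(d-1).
\label{eq:cond}
\end{equation}

It remains to compare $P(h)$ with the bound (\ref{eq:penalty}). The distances from one
$N$th root of unity to the others have product $N$, and likewise for $m$. Since
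$\delta/\alpha\to0$, we have
\begin{equation}
\prod_{l\ne k}|\alpha_k-\alpha_l|=m\delta^{m-1}(N\alpha^{N-1})^m\,[1+o(1)] .
\end{equation}
Hence
\begin{equation}
P(h)=\frac{\|\varphi\|^2}{d\|w\|^2}
=\frac{m^2N^{2m}\,\delta^{2m-2}\alpha^{2d-2m}}{d^2(d-1)!}\,[1+o(1)],
\end{equation}
and $\delta^{2m}/P(h)=O(\alpha^{2m})$ tends to zero. Together with Eq.~(\ref{eq:cond}),
this gives
\begin{equation}
{\cal B}/P(h)\to1-N\,[1-r(Nm-1)] .
\label{eq:limit}
\end{equation}

For the counter in Eq.~(\ref{eq:effect}), $1-r(Nm-1)$ is the probability that at most
$m-1$ of $Nm-1$ photons are registered. Let $\eta>1/N$. Because $(m-1)/(Nm-1)\le1/N$,
Hoeffding's inequality \cite{Hoeffding} gives
\begin{equation}
1-r(Nm-1)\le e^{-2(Nm-1)(\eta-1/N)^2}.
\end{equation}
The limit (\ref{eq:limit}) is therefore positive as soon as
\begin{equation}
Nm-1>\frac{\ln N}{2(\eta-1/N)^2}.
\end{equation}
In view of Eq.~(\ref{eq:necessary}), we have shown that {\it a single mode with
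efficiency $\eta$ and $N\ge2$ measurement settings can yield a Bell violation if and only
if $\eta>1/N$}. Coherent states, displacements, photon counting, and two projective atomic
measurements are enough to attain this threshold.

The counter can be assembled from on/off detectors. We split the displaced field equally
among $M$ of them and report ``on'' if at least $m$ fire. We still have $r(n)=0$ for
$n<m$. Two of the $d-1$ photons reach the same detector with probability at most
$\binom{d-1}2/M$, so $r(d-1)$ decreases by at most this amount. The violation persists for
a sufficiently large finite $M$.

\subsection{General measurement of the field}
\label{sec:general}

We next keep the number of atomic levels fixed and allow more settings. We return to the
state given by Eqs.~(\ref{eq:state}) and (\ref{eq:ring}), with $\ket h=\ket{f_{d-1}}$.

Let $\ket{\psi_0},\dots,\ket{\psi_{N-1}}$ be atomic states, none of them orthogonal to
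$\ket h$. We call a nonempty set $S$ of indices {\it excludable} if there is a generalized
measurement $\{\hat M^S_y\}_{y\in S}$ with $\hat M^S_y\ket{\psi_y}=0$ for all $y\in S$. This
notion, also called antidistinguishability \cite{Caves,Bandyopadhyay}, has been applied to
communication complexity \cite{Havlicek} and to nonlocality \cite{Renner}. Let $\kappa N$ be
the largest size of a set that is not excludable. Besides $X$, the atom now has one setting
for each excludable set $S$, with an outcome $z\in S$. We define
\begin{equation}
\begin{split}
{\cal B}'={}&\frac1N\sum_yP(h,\on|y)-\kappa P(h)\\
&-\sum_S\sum_{y\in S}P(z=y,\on|S,y).
\end{split}
\label{eq:bell2}
\end{equation}
Local realism implies ${\cal B}'\le0$. Indeed, for predetermined outcomes, let $T$ be the set
of field settings that give ``on''. If $T$ is excludable, the atomic setting $T$ has an outcome
in $T$, so the double sum is at least one. Otherwise $|T|\le\kappa N$, and the first line is
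not positive.

For setting $y$, let $v_j=\langle f_j|\psi_y\rangle/\langle h|\psi_y\rangle$, so that
$v_{d-1}=1$. The result ``on'' is now the projection of the attenuated field on the unit vector
\begin{equation}
\ket{u_y}\propto\sum_{j=0}^{d-1}v_j^*\sqrt{\frac{j!}{(d-1)!}}\;
(\sqrt\eta\,\alpha)^{d-1-j}\,\ket j ,
\end{equation}
where $\ket j$ is a number state. As $\alpha\to0$, the normalization factor tends to one, and
\begin{equation}
\langle u_y|\sqrt\eta\,\alpha\omega^k\rangle
=\frac{(\sqrt\eta\,\alpha)^{d-1}}{\sqrt{(d-1)!}}
\Big[\sum_jv_j\omega^{jk}+O(\alpha^2)\Big].
\end{equation}
The result ``on'' thus leaves the atom and mode $E$ in the unnormalized state
\begin{equation}
\frac{(\sqrt\eta\,\alpha)^{d-1}}{\sqrt{(d-1)!}}
\left[\frac{\ket{\psi_y}_A\ket0_E}{\langle h|\psi_y\rangle}+O(\alpha)\right].
\end{equation}
Since $P(h)=[1+o(1)]\,\alpha^{2d-2}/(d-1)!$, it follows that
$P(h,\on|y)/P(h)\to\eta^{d-1}$. With the atomic measurements $\{\hat M^S_y\}$, each of the
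finitely many terms in the double sum of Eq.~(\ref{eq:bell2}) is $o(P(h))$. Therefore
\begin{equation}
{\cal B}'/P(h)\to\eta^{d-1}-\kappa .
\end{equation}
In Appendix~\ref{app:exclusion} we prove that, for every $\varepsilon>0$, a finite list of
states can be chosen with
\begin{equation}
\kappa\le d^{-(d-1)}+\varepsilon .
\label{eq:kappa}
\end{equation}
Consequently, {\it for every $\eta>1/d$, the $d$-level state defined by Eqs.~(\ref{eq:state})
and (\ref{eq:ring}) violates a Bell inequality when $\alpha>0$ is sufficiently small}. This is
the threshold that Ref.~\cite{VPB} obtained with $d$ levels and $d$ modes, reached here with one
mode. In particular, three levels suffice for every $\eta>1/3$.

\section{Approach using two-level atoms and indirect detection}
\label{sec:atoms}

When $d=2^q$, the test of Sec.~\ref{sec:onoff} can be assembled from the elements used in
Ref.~\cite{Park}. These are two-level atoms, Ramsey pulses, field displacements, and the
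dispersive interaction
\begin{equation}
\hat H=\hbar\chi\big[(\hat n+1)\ket e\bra e-\hat n\ket g\bra g\big].
\end{equation}
Acting for a time $t$, this interaction rotates the field by an angle $2\chi t$ more for
$\ket g$ than for $\ket e$. The common rotation is absorbed in the field phase, and the
number-independent atomic phase is compensated by a Ramsey pulse.

We send $q$ atoms, labeled by $l=0,\dots,q-1$ and prepared in $(\ket e+\ket g)/\sqrt2$, through a
cavity that contains a coherent state. Atom $l$ interacts for the time $t_l=\pi2^l/(d\chi)$.
Write $k=\sum_lk_l2^l$, where $k_l=0$ stands for $\ket e$ and $k_l=1$ for $\ket g$. The field then
acquires the phase $\omega^k$, and the state of Sec.~\ref{sec:onoff} results. The $q$ atoms
together form the party $A$.

Both atomic measurements can be made atom by atom. For $Z$, each atom is detected in $\ket e$ or
$\ket g$. For $X$, we note that the state (\ref{eq:h}) factorizes,
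\begin{equation}
\ket h=\bigotimes_{l=0}^{q-1}\frac{\ket e+\omega^{-2^l}\ket g}{\sqrt2},
\end{equation}
so that one Ramsey pulse before each detection is sufficient.

A cavity field can be read with probe atoms \cite{Haroche,Guerlin}. After the displacement, we
send $q$ probes with the same interaction times $t_l$. Each is prepared in $\ket+$ and measured in
the basis $\ket\pm=(\ket e\pm\ket g)/\sqrt2$. We report ``off'' if all the probes give $+$. With $n$
photons in the cavity, this has probability
\begin{equation}
\prod_{l=0}^{q-1}\cos^2\frac{\pi2^ln}{d}=
\begin{cases}1,&n\equiv0,\\0,&\text{otherwise}.\end{cases}
\end{equation}
For $q=1$ this is the parity measurement of Ref.~\cite{Park}. The vacuum always gives ``off'', so
the last sum in Eq.~(\ref{eq:bell}) still vanishes. The state $\ket{d-1}$ gives ``off'' only if all
its photons are lost. As $\alpha\to0$, we again find ${\cal B}/P(h)\to1-d(1-\eta)^{d-1}$.

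The threshold is therefore $\eta_{2^q}$, which decreases exponentially with the number of atoms.
Two entangled atoms give $37.0\%$, three give $25.7\%$, and four give $16.9\%$. We have neglected
damping during the interactions.

\section{Decoherence and loopholes}
\label{sec:noise}

\subsection{Cavity dissipation and separation}

Closing the locality loophole requires the field to be stored, or to travel, while the parties
separate. Storage for a time $t$ in a cavity with photon lifetime $T_C$ multiplies $\eta$ by
$e^{-t/T_C}$. By Eq.~(\ref{eq:necessary}), a test with two field settings fails for
$t\ge T_C\ln2\approx0.69\,T_C$. This is why the CHSH test of Ref.~\cite{Park} needs a photon
lifetime comparable to the atomic flight time.

With otherwise ideal devices, the present test works for $t<T_C\ln(1/\eta_d)$. This is about
$1.78\,T_C$ for four atoms, and it is unbounded as $d$ grows. Field dissipation alone thus sets no
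limit on the separation. The growth is only logarithmic in $d$, however, so it does not make the
53-km microwave experiment discussed in Ref.~\cite{Park} practical.

\subsection{Dark counts and atomic errors}

Suppose that the on/off detector of Sec.~\ref{sec:onoff} fires spuriously with probability $\nu$,
independently of the signal. Every ``off'' probability is then multiplied by $1-\nu$, and the last
sum in Eq.~(\ref{eq:bell}) becomes $\nu$. The Bell function is at least ${\cal B}-\nu$, so the
violation survives for $\nu<{\cal B}$.

Suppose instead that, with probability $\epsilon$ independent of the settings, the ideal statistics
are replaced by arbitrary quantum correlations. This covers spontaneous emission and readout errors.
For any such correlations, the first two terms of Eq.~(\ref{eq:bell}) total at least $1-N$ and the
last sum is at most one. The Bell function is then at least $(1-\epsilon){\cal B}-\epsilon N$, and
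the violation survives for $\epsilon<{\cal B}/({\cal B}+N)$.

The tolerances are thus positive whenever the ideal test gives a violation, but they are small. For
the three-level example at $\eta=1/2$, they are about $8\times10^{-3}$ for $\nu$ and
$2.7\times10^{-3}$ for $\epsilon$. At low efficiency, Eq.~(\ref{eq:size}) guarantees only a margin of
$\exp[-O(\eta^{-1}\ln\eta^{-1})]$.

\section{Remarks}
\label{sec:remarks}

We have shown that the 50\% threshold found for an atom entangled with a coherent state is not a
limitation of coherent states or of displaced on/off detection. With $d$ levels and $d$ displacements,
the same detector gives a Bell violation for $\eta>1-d^{-1/(d-1)}$. No amount of loss short of total
loss therefore destroys the ability of a single mode to carry Bell nonlocality. This answers the
question of Ref.~\cite{Mehboudi}. Photon counting attains the exact threshold $1/N$ for $N$ settings,
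and general measurements reach $1/d$ for $d$ levels.

These results use more than two atomic levels, or several atoms at one station, and they do not lower
the threshold for one two-level atom. We do not know whether $1/d$ is the right order for a $d$-level
atom, or whether a single on/off detector can reach $1/N$. For experiments, the most useful next step
would be to increase the size of the violation at moderate loss.

\appendix

\section{Size of the violation}
\label{app:size}

We prove Eq.~(\ref{eq:size}). Let $L$ be a Poisson variable of mean $x$, conditioned on $L\equiv d-1$.
Given $L$, let $K$ be binomial with $L$ trials and success probability $\eta$. Let $K'$ be an independent
Poisson variable of mean $\eta x$. Binomial splitting of a Poisson variable yields two independent Poisson
variables, so
\begin{equation}
\Pr[K\equiv j]=\frac{p_j(\eta x)\,p_{d-1-j}((1-\eta)x)}{p_{d-1}(x)} .
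\end{equation}
Equation~(\ref{eq:exact}) can then be written as
\begin{equation}
{\cal B}=p_{d-1}(x)\,\big(1-d\Pr[K\equiv K']\big).
\end{equation}
If $K\equiv K'$, then either $K\le K'$ or $K\ge d$. The second case requires $L\ge2d-1$.

Put $n=d-1$ and $x=n/4$, and assume $\eta n\ge4\ln(4d)$. Since $L\ge n$, Markov's inequality gives
\begin{equation}
\begin{split}
\Pr[K\le K']&\le\big\langle2^{K'-K}\big\rangle\le e^{\eta x}(1-\eta/2)^n\\
&\le e^{-\eta n/4}\le\frac1{4d}.
\end{split}
\end{equation}
Comparing the Poisson weights at $n+ld$ and at $n$, we also obtain
\begin{equation}
\begin{split}
\Pr[L\ge2d-1]&\le\sum_{l\ge1}\frac{x^{ld}\,n!}{(n+ld)!}
\le\sum_{l\ge1}\Big(\frac xd\Big)^{ld}\\
&\le\frac1{4^d-1}\le\frac1{4d}.
\end{split}
\end{equation}
Hence ${\cal B}\ge p_{d-1}(x)/2\ge e^{-x}x^n/(2\,n!)$. With $n!\le e\sqrt n\,(n/e)^n$ and $e^{3/4}>2$, we
arrive at
\begin{equation}
{\cal B}\ge\frac{(e^{3/4}/4)^n}{2e\sqrt n}\ge\frac{2^{-d}}{e\sqrt d}.
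\end{equation}

\section{Sets of states that are not excludable}
\label{app:exclusion}

We prove Eq.~(\ref{eq:kappa}) in three steps, again writing $n=d-1$.

\subsection{Enclosing region}

By semidefinite duality \cite{Bandyopadhyay}, the minimum of
$\sum_{y\in S}\bra{\psi_y}\hat M_y\ket{\psi_y}$ over measurements equals the maximum of ${\rm Tr}\,\hat Y$ over
Hermitian operators that satisfy $\hat Y\le\ket{\psi_y}\bra{\psi_y}$ for all $y\in S$. If a nonempty set $S$ is
not excludable, there is thus such an operator with ${\rm Tr}\,\hat Y>0$.

This operator is nonpositive on the hyperplane orthogonal to $\ket{\psi_y}$, so it has exactly one positive
eigenvalue. After subtracting a small multiple of the identity, we may write its eigenvalues as
$\lambda,-\lambda b_1,\dots,-\lambda b_n$, with
\begin{equation}
\lambda>0,\qquad b_j>0,\qquad\sum_{j=1}^nb_j<1 .
\label{eq:b}
\end{equation}
For $y\in S$, let $(a_0,\dots,a_n)$ be the components of $\ket{\psi_y}$ in the corresponding eigenbasis. We have
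$a_0\ne0$, since otherwise the positive eigenvector would be orthogonal to $\ket{\psi_y}$. Put
$\tau=\sum_{j\ge1}|a_j|^2/b_j$. The vector $(-\tau/a_0^*,\,a_1/b_1,\dots,a_n/b_n)$ is orthogonal to $\ket{\psi_y}$.
The quadratic form of $\hat Y$ on it, $\lambda(\tau^2/|a_0|^2-\tau)$, is therefore nonpositive. It follows that every
$\ket{\psi_y}$ with $y\in S$ lies in the region
\begin{equation}
R_Y:\qquad\sum_{j=1}^n\frac{|a_j|^2}{b_j}\le|a_0|^2 .
\end{equation}

\subsection{Volume of the region}

For a uniformly random state, the $|a_j|^2$ are proportional to independent exponential variables $\xi_j$ of mean
one. The probability of $R_Y$ is thus
\begin{equation}
\Big\langle e^{-\sum_{j\ge1}\xi_j/b_j}\Big\rangle=\prod_{j=1}^n\frac{b_j}{1+b_j}.
\end{equation}
The function $\ln[b/(1+b)]$ is increasing and concave for $b>0$. By Eq.~(\ref{eq:b}), the product is at most its value
at $b_1=\dots=b_n=1/n$, which is $d^{-n}$.

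\subsection{Choice of a finite list}

The condition defining $R_Y$ is ${\rm Tr}[\hat Y^{-1}\ket\psi\bra\psi]\ge0$. It describes a half-space in the
$d^2$-dimensional real space of Hermitian operators. The Vapnik-Chervonenkis theorem \cite{VC} states, in particular,
that the empirical frequencies of independent samples converge in probability to the true probabilities, uniformly over
all half-spaces of a finite-dimensional space.

We draw $N$ states independently and uniformly. Almost surely none of them is orthogonal to $\ket h$. For large $N$, with
positive probability, every region $R_Y$ obeying Eq.~(\ref{eq:b}) contains at most a fraction $d^{-n}+\varepsilon$ of
them. Every set that is not excludable lies in one of these regions, and Eq.~(\ref{eq:kappa}) follows.

\begin{thebibliography}{99}
\bibitem{EPR} A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev. \textbf{47}, 777 (1935).
\bibitem{Bell} J. S. Bell, Physics \textbf{1}, 195 (1964).
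\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{Pearle} P. M. Pearle, Phys. Rev. D \textbf{2}, 1418 (1970).
\bibitem{LoopholeFree} B. Hensen {\it et al.}, Nature \textbf{526}, 682 (2015); M. Giustina {\it et al.},
Phys. Rev. Lett. \textbf{115}, 250401 (2015); L. K. Shalm {\it et al.}, Phys. Rev. Lett. \textbf{115}, 250402 (2015).
\bibitem{Cabello} A. Cabello and J.-\AA. Larsson, Phys. Rev. Lett. \textbf{98}, 220402 (2007).
\bibitem{Brunner} N. Brunner, N. Gisin, V. Scarani, and C. Simon, Phys. Rev. Lett. \textbf{98}, 220403 (2007).
\bibitem{Park} J. Park, M. Saunders, Y.-i. Shin, K. An, and H. Jeong, arXiv:1108.2377.
\bibitem{Brask} J. B. Brask and R. Chaves, arXiv:1202.3049.
\bibitem{Araujo} M. Ara\'ujo, M. T. Quintino, D. Cavalcanti, M. Fran\c{c}a Santos, A. Cabello, and
M. Terra Cunha, arXiv:1112.1719.
\bibitem{Teo} C. Teo {\it et al.}, arXiv:1206.0074.
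\bibitem{Scala} G. Scala and C. Lupo, arXiv:2608.26407.
\bibitem{VPB} T. V\'ertesi, S. Pironio, and N. Brunner, Phys. Rev. Lett. \textbf{104}, 060401 (2010).
\bibitem{Massar} S. Massar, Phys. Rev. A \textbf{65}, 032121 (2002).
\bibitem{Miklin} N. Miklin, A. Chaturvedi, M. Bourennane, M. Paw{\l}owski, and A. Cabello, arXiv:2204.11726.
\bibitem{Mehboudi} M. Mehboudi, F. Rezaeinia, and S. Rahimi-Keshari, arXiv:2411.05920.
\bibitem{Banaszek} K. Banaszek and K. W\'odkiewicz, Phys. Rev. Lett. \textbf{82}, 2009 (1999).
\bibitem{Pironio} S. Pironio, arXiv:1402.6914.
\bibitem{Hardy} L. Hardy, Phys. Rev. Lett. \textbf{71}, 1665 (1993).
\bibitem{Terhal} B. M. Terhal, A. C. Doherty, and D. Schwab, Phys. Rev. Lett. \textbf{90}, 157903 (2003).
\bibitem{MassarPironio} S. Massar and S. Pironio, Phys. Rev. A \textbf{68}, 062109 (2003).
\bibitem{vanEnk} S. J. van Enk, Phys. Rev. A \textbf{66}, 042313 (2002).
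\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{Caves} C. M. Caves, C. A. Fuchs, and R. Schack, Phys. Rev. A \textbf{66}, 062111 (2002).
\bibitem{Bandyopadhyay} S. Bandyopadhyay, R. Jain, J. Oppenheim, and C. Perry, Phys. Rev. A \textbf{89}, 022336 (2014).
\bibitem{Havlicek} V. Havl\'i\v{c}ek and J. Barrett, arXiv:1911.01927.
\bibitem{Renner} M. J. Renner, E. P. Lobo, A. Konderak, R. Augusiak, and A. Ac\'in, arXiv:2604.26605.
\bibitem{Haroche} S. Haroche and J.-M. Raimond, {\it Exploring the Quantum: Atoms, Cavities, and Photons}
(Oxford University Press, 2006).
\bibitem{Guerlin} C. Guerlin {\it et al.}, Nature \textbf{448}, 889 (2007).
\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, Theory Probab. Appl. \textbf{16}, 264 (1971).
\end{thebibliography}

\end{document}
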